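\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\begin{center}{\bf #1}\end{center}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\K}{{\cal K}}
\newcommand{\D}{{\cal D}}

\title{From ODLRO to the Expulsion of an Arbitrary Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Existing derivations of the Meissner effect from off-diagonal long-range order (ODLRO) in $\rho_2$ require a magnetic field that is uniform, symmetric or slowly varying. We remove every assumption on the shape of the field by treating it as a dynamical part of the system. We consider matter coupled to the quantized electromagnetic field at positive temperature, with bounded local densities and with $\rho_2$ taken in the Coulomb or London gauge. We prove that (1) ODLRO forces the induction, averaged over a radius $R$, to be $O(R^{-1/2})$ with a probability bounded below, so that a pure phase with ODLRO carries no macroscopic field; (2) if $\rho_2$ factorizes at large distances, then in the condensate the averaged field vanishes with probability tending to one, and the flux through a tunnel is quantized up to an explicit offset.
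\end{abstract}

\newpage
\head{Introduction}

Yang \cite{Y} identified superconductivity with ODLRO in the two-particle reduced density matrix $\rho_2$. Sewell \cite{S} and Nieh, Su and Zhao \cite{NSZ} deduced from it that a uniform magnetic field must vanish. Au and Zhao \cite{AZ} asked about non-uniform fields. They treated fields that are cylindrically symmetric or nearly constant across the sample. In these arguments the field is prescribed, and a symmetry of the field turns a displacement into a gauge transformation. The method does not reach general fields: Rampp and Schmalian \cite{RS} found that it allows periodic fields with an integer number of flux quanta per cell.

The field inside a superconductor, however, is produced in part by the electrons and moves with them. Moore \cite{M} argued from the elasticity of the Abrikosov lattice that its thermal shear motion destroys ODLRO below four dimensions. The choice of order parameter matters here, and another choice led to the opposite conclusion \cite{HPS}. We use electron operators dressed in the manner of Dirac \cite{Di}. Kennedy and King \cite{KK} proved that the analogous correlation has long-range order in the lattice Higgs model in three or more dimensions, for suitable parameters. With a gauge-fixing term in the Hamiltonian, by contrast, pair correlations decay in three dimensions even without an applied field \cite{TK}.

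We show that Moore's mechanism is an exact property of the microscopic Gibbs state, whether or not there is a vortex lattice. Let $B_R$ be the induction averaged over a radius $R$ about $x$, and let $y$ be at a macroscopic distance from $x$, of order $L$. Under the conditions given in the next section we prove the following.

1. For every $b>0$ and $1\ll R\le L^{4/5}$,
\[
|\rho_2(x;y)|\le {\rm Prob}\,(|B_R|<b)+\frac{\rm const}{b\sqrt R}\,.
\]
Hence a pure phase with ODLRO has no macroscopic induction. No symmetry, periodicity or slow variation of the induction is assumed.

2. If $\rho_2$ factorizes at large distances, purity is not needed: in the condensate, $B_R$ tends to zero in probability, and the distribution of the trapped flux concentrates on values spaced by $hc/2e$.

The proof replaces the rigid displacements of \cite{S,NSZ,AZ} by a rotation of spherical shells, applied to matter and field together. The use of slowly varying displacements goes back to Mermin \cite{Me}, and the relative entropy form of such arguments to Fr\"ohlich and Pfister \cite{FP}.

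\head{System with a Dynamical Electromagnetic Field}

We use rationalized units with $\hbar=c=1$, and the ultraviolet cutoff length is the unit of length. The field lives on a three-dimensional torus of side $\Lambda$, on which $|z|$ is the distance from $z$ to the origin. The potential $A$ ranges over the finite-dimensional space ${\cal V}$ of real, divergence-free trigonometric polynomials with wave vectors $|k|\le4$. Its spatial mean is $\bar A$, and $B=\nabla\times A$.

A {\it smoothing operator} is a convolution whose Fourier multiplier is a fixed real, even function in $C_c^\infty({\mathbb R}^3)$. Its kernel and the derivatives of the kernel decay faster than any power of $|z|$, uniformly in $\Lambda$. The form factor $\kappa$ is a smoothing operator with multiplier $1$ near $k=0$ and $0$ for $|k|\ge1$. The omitted modes $|k|>4$ would therefore be free.

The sample $\Omega$ is the whole torus, or a smooth domain in it with Dirichlet walls. It contains electrons of charge $q=-e$ and possibly nuclei. Particle $j$ has position $x_j$, mass $m_j$, charge $q_j$ and spin magnetic moment $\mu_j$. Any net charge is cancelled by a uniform background. Put
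\[
\pi_j=-i\nabla_j-q_j(\kappa A)(x_j),\qquad \varrho=\sum_jq_j\delta_{x_j},\qquad
E=E_\perp-\nabla(-\Delta)^{-1}\kappa\varrho ,
\]
where $-E_\perp$ is the momentum conjugate to $A$. Then $\nabla\cdot E=\kappa\varrho-\bar\varrho$, with $\bar\varrho$ the mean charge density. The Hamiltonian is
\begin{multline}\label{H}
H=\sum_j\Big[\frac{\pi_j^2}{2m_j}-\mu_j\cdot(\kappa B)(x_j)\Big]+\sum_{i<j}W_{ij}(x_i-x_j)\\
+\frac12\int\big(E^2+B^2+\Lambda^{-2}\bar A^2\big)-\int h\cdot B .
\end{multline}
Here $h$ is the applied field. The $\bar A^2$ term gives the uniform mode the frequency $1/\Lambda$, which keeps the partition function finite. The long-range Coulomb energy is contained in $\int E^2$. Its short-range part, and any other pair interaction, is contained in $W_{ij}$. We assume that $W_{ij}$ is $C^2$ away from $0$, and that $|W_{ij}|$ and
\[
\widetilde W_{ij}(z)=|z||\nabla W_{ij}(z)|+|z|^2|\nabla\nabla W_{ij}(z)|
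\]
are $O(1/|z|)$. Averages $\av{\cdot}$ and probabilities refer to $\rho=e^{-\beta H}/Z$ with $\beta<\infty$.

For a vector field $X$, write $E(X)=\int E\cdot X$, and let $X_\perp$ be the projection of $X$ on ${\cal V}$. The components of $E$ commute with each other and with the $x_j$, and
\begin{gather}\label{ccr}
i[E(X),A]=-X_\perp,\qquad i[E(X),\pi_j]=q_j(\kappa X)(x_j),\\
i[\pi_j^a,\pi_j^b]=-q_j\epsilon_{abc}(\kappa B)^c(x_j).\nonumber
\end{gather}

To define $\rho_2$ we fix a gauge. Choose real vector fields $e_z$, measurable in $z$ and bounded in $L^1$, with $\nabla\cdot e_z=\delta_z-\nu$ for a measure $\nu$ independent of $z$. Let $\lambda(z)=-\int\kappa A\cdot e_z$, and let $c^\dagger(f)$ create an electron in the spin orbital $e^{iq\lambda}f$. If $e_z$ is the field of a unit charge on the torus, then $\lambda=0$ and this is the Coulomb gauge. If $e_z$ is the field of a unit charge in $\Omega$ with Neumann conditions, it is the London gauge.

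Let $f_1,f_2$ be normalized orbitals supported within distance $\ell$ of $x$, and let $f_3,f_4$ be such orbitals near $y$. The corresponding element of $\rho_2$ is $\av O$, where
\begin{equation}\label{O}
O=c^\dagger(f_1)c^\dagger(f_2)c(f_4)c(f_3),\qquad \|O\|\le1 .
\end{equation}
ODLRO requires that such an element stay away from zero as $x$ and $y$ separate. We make three assumptions.

(A1) The ball $|z-x|\le L$ lies in $\Omega$. Also $\Lambda\ge4L$, $|x-y|\ge2L$, $1\le\ell\le R/4$ and $R\le L/4$.

(A2) For $|x'-x|\le\ell$ and $|y'-y|\le\ell$, the field $e_{x'y'}=e_{x'}-e_{y'}$ satisfies
\[
\int|e_{x'y'}|\le C_0L,\qquad
\Big|e_{x'y'}(z)-\frac{z-x'}{4\pi|z-x'|^3}\Big|\le\frac{C_0}{L^2}\quad\hbox{for } |z-x|\le L .
\]

(A3) $|h|\le h_0$ everywhere, and $|\partial^\alpha h|\le h_0R^{-|\alpha|}$ for $|\alpha|\le2$ and $|z-x|\le2R$.

By scaling, (A2) holds in both the Coulomb and London gauges when the torus, the sample and the interior points $x,y$ are dilated together. Condition (A3) holds for every bounded applied field whose sources lie outside the sample, since such a field is harmonic inside. Nothing is assumed about the shape of $B$.

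Finally, let $w(z)=(1+|z-x|/R)^{-4}$ and $n(z)=\sum_j(1+|z-x_j|)^{-4}$, and define
\begin{multline}\label{eps}
\varepsilon=1+\frac1{R^3}\Big\langle\sum_j\pi_j\cdot w(x_j)\pi_j
+\sum_{i<j}[w(x_i)+w(x_j)]\,\widetilde W_{ij}(x_i-x_j)\\
+\int w\,\big[E^2+(1+n)B^2+n^2+\Lambda^{-2}\bar A^2\big]\Big\rangle .
\end{multline}
This is an average of local densities near $x$. Our inequalities hold for any value of $\varepsilon$. When we pass to large samples we assume that $\varepsilon$ stays bounded. Constants $C$ depend only on $\kappa$, $C_0$, $h_0$ and the masses, charges and moments of the species. They do not depend on $\beta$, $\ell$, $R$, $L$, $\Lambda$ or the particle number.

\head{System under a Rotation of Spherical Shells}

Take $x=0$ and write $\tau=|z|/R$. Fix a smooth function $\zeta$, constant on $[0,\frac12]$ and zero on $[1,\infty)$, with $\int\zeta(|z|)\,d^3z=\frac12$. For a unit vector $a$ let
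\begin{equation}\label{u}
u(z)=4\pi\tau^2\zeta'(\tau)\,\frac{a\times z}{R}.
\end{equation}
This field is divergence free, is supported in $R/2\le|z|\le R$, and obeys $|\partial^\alpha u|\le C_\alpha R^{-|\alpha|}$.

Fix a smoothing operator $P$ with multiplier $1$ for $|k|\le3$ and $0$ for $|k|\ge4$. We move the particles and the field along $u$ with the generator
\begin{equation}\label{G}
G=\frac12\sum_j\{u(x_j),\pi_j\}+\int u\cdot(PE\times PB)+\bar\varrho\int u\cdot PA .
\end{equation}
The braces denote the anticommutator, and the second term is symmetrically ordered. Write $D=i[G,\cdot\,]$. On vector fields define $VX=(u\cdot\nabla)X$, $JX=(X\cdot\nabla)u$ and $M=J-V$, so that $\nabla\times(u\times X)=MX+u\,\nabla\cdot X$. From (\ref{ccr}), Gauss's law and $P\kappa=\kappa$ we obtain
\begin{align}
Dx_j&=u(x_j),\qquad DA=[P(u\times PB)]_\perp,\qquad DB=PMPB,\label{D1}\\
DE&=PMPE+PQ,\qquad Q=u\,\kappa\varrho-\kappa(u\varrho)=[u,\kappa]\varrho,\label{D2}\\
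D\pi_j^a&=-\tfrac12\{\partial_au^b(x_j),\pi_j^b\}+q_jF^a(x_j),\qquad F=u\times\kappa B-\kappa(u\times PB).\label{D3}
\end{align}
The two terms of $F$ would cancel for constant $u$. Thus the Lorentz force does not resist the motion, whatever the shape of $B$.

The generator $G$ is a first-order differential operator in the finitely many variables $(x_j,A)$. Hence $U_t=e^{itG}$ is the flow of (\ref{D1}) combined with a phase, which is smooth in the $x_j$ and linear in $A$. It preserves the form domain of $H$ and changes the distances $|x_i-x_j|$ by bounded factors. By Hardy's inequality, the form $U_tHU_t^\dagger$ is $C^2$ in $t$, and its derivatives are bounded by a multiple of $H+{\rm const}$. Volume-dependent constants suffice for this step.

The state $\rho_t=U_t^\dagger\rho U_t$ has the same entropy as $\rho$. Its relative entropy is therefore
\[
{\rm Tr}\,\rho_t(\ln\rho_t-\ln\rho)=\beta\av{U_tHU_t^\dagger-H}=\tfrac12\beta t^2\av{D^2H}+o(t^2).
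\]
The linear term vanishes because the left side is nonnegative. Pinsker's inequality \cite{OP} bounds $\|\rho_t-\rho\|_1^2$ by twice the left side. So for any bounded $O'$ such that $\av{U_tO'U_t^\dagger}$ is differentiable at $t=0$,
\begin{equation}\label{bog}
|\av{DO'}|\le\|O'\|\sqrt{\beta\av{D^2H}}\,.
\end{equation}
The rest of this section bounds $\av{D^2H}$.

{\it Kernel estimates.} Let $\K_m$ be the class of integral operators whose kernels satisfy, for all $\alpha,\gamma,p$,
\[
|(\partial_z+\partial_{z'})^\alpha\partial_z^\gamma K(z,z')|\le
C_{\alpha\gamma p}\,R^{-m-|\alpha|}(1+|z-z'|)^{-p}(1+|z|/R)^{-p}.
\]
Let $T$ denote any smoothing operator. We use three rules.

(a) $(\partial^\alpha u)T\in\K_{|\alpha|}$ and $\K_m\K_{m'}\subset\K_{m+m'}$. Multiplication on either side by $T$ or $\partial_a$ preserves $\K_m$, and multiplication by $\partial^\alpha u$ raises $m$ by $|\alpha|$. This follows from the Leibniz rule.

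(b) $[u,T]$ and $[V,T]$ lie in $\K_1$. The commutator of $K\in\K_m$ with $u$, $\partial_a$, $V$ or $T$ lies in $\K_{m+1}$. Indeed, a commutator with $u$ multiplies the kernel by $u(z)-u(z')$, and a commutator with $\partial_a$ applies $\partial_{z_a}+\partial_{z'_a}$. The kernel of $[T,K]$ is $\int T(s)[K(z-s,z')-K(z,z'+s)]\,ds$, and the bracket is a difference along the diagonal.

(c) Suppose that $|X|\le1$ everywhere, and $|\partial^\alpha X|\le R^{-|\alpha|}$ for $|\alpha|\le m$ and $|z|\le2R$. Then $|\partial^\alpha PM^*PX|\le CR^{-1-|\alpha|}w$ for $|\alpha|\le m-1$. Indeed, on the support of $u$ the field $PX$ obeys the same bounds as $X$ up to a constant, and $M^*=J^*+V$ gains a factor $1/R$.

Write $(\cdot\,,\cdot)$ for the integral of the scalar product. We have $w(z)\le w(z')(1+|z-z'|)^4$. With the Schwarz inequality this gives, for $K\in\K_2$,
\begin{equation}\label{e1}
|(B,KB)|\le\frac C{R^2}\int wB^2,\quad
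|(E,KE)|+|(E,K\varrho)|+|(\varrho,K\varrho)|\le\frac C{R^2}\int w(E^2+n^2),
\end{equation}
and for $K\in\K_m$,
\begin{equation}\label{e2}
\sum_j\frac{|(KB)(x_j)|^2}{w(x_j)}\le\frac C{R^{2m}}\int wnB^2 .
\end{equation}
Each of these involves only commuting operators. Note also that $\int w\le CR^3$ and $\sum_jw(x_j)\le C\int w(1+n^2)$.

{\it Derivatives along the flow.} For a field $X(z)$ put $\D X=DX+VX$. Then $D[X(x_j)]=(\D X)(x_j)$, $D\int X=\int\D X$ and $\D\varrho=0$. Let $S$ be a smoothing operator whose multiplier equals that of $1-P^2$ on $|k|\le4$. From (\ref{D1}), (\ref{D2}) and rules (a), (b),
\begin{equation}\label{mat}
\D B=(SV+K_1)B,\qquad \D(PE)=(SVP+K_1')E+P^2Q,\qquad K_1,K_1'\in\K_1 .
\end{equation}
Moreover
\begin{equation}\label{low}
\D(\kappa B)=(\kappa JP+[V,\kappa]P)B,\qquad F=[u\times\,,\kappa]PB,\qquad Q=[u,\kappa]\varrho .
\end{equation}

Each operator $K$ on the right of (\ref{low}) is in $\K_1$. We claim that $SK$ and $KS$ are in $\K_2$. Choose a smoothing operator $\kappa_1$ with multiplier $1$ for $|k|\le1$ and $0$ for $|k|\ge2$. Then $S\kappa=S\kappa_1=0$ and
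\[
[u,\kappa]=[u,\kappa_1]\kappa+\kappa_1[u,\kappa].
\]
Since $[V,\kappa]=[u^a,\kappa]\partial_a$, every term of $K$ is a product of an element of $\K_1$ with $\kappa$ or $\kappa_1$. By (b), $S$ commutes with $\K_1$ modulo $\K_2$, and the claim follows.

Now $\D(KB)=K\D B+[V,K]B$ and $\D(K\varrho)=[V,K]\varrho$. Together with (\ref{mat}) and the claim, this gives
\begin{equation}\label{second}
\D^2(\kappa B)\in\K_2B,\qquad \D F\in\K_2B,\qquad \D Q\in\K_2\varrho .
\end{equation}

{\it Kinetic and Zeeman energy.} Differentiating (\ref{D3}) and using (\ref{second}),
\[
D^2\pi_j^a=\tfrac12\{c_{ab}(x_j),\pi_j^b\}+q_j(KB)^a(x_j),\qquad K\in\K_2 .
\]
Here $c_{ab}=\partial_au^d\,\partial_du^b-V\partial_au^b$ is $O(R^{-2})$, has gradient $O(R^{-3})$, and vanishes outside the support of $u$. Since $D^2(\pi_j^2)=2(D\pi_j)^2+\{\pi_j,D^2\pi_j\}$, the expectation of $D^2(\pi_j^2)$ in a vector $\psi$ is at most
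\[
2\|(D\pi_j)\psi\|^2+R^{-2}\|w(x_j)^{1/2}\pi_j\psi\|^2+R^2\|w(x_j)^{-1/2}(D^2\pi_j)\psi\|^2 .
\]
Summing over $j$ and using (\ref{e2}), we find that the kinetic energy contributes at most $CR\varepsilon$ to $\av{D^2H}$. The Zeeman term contributes $-\sum_j\av{\mu_j\cdot(KB)(x_j)}$ with $K\in\K_2$. It obeys the same bound, by (\ref{e2}) and $|KB|\le R^{-2}w+R^2|KB|^2/w$.

{\it Pair energy.} With $u_i=u(x_i)$,
\[
D^2W_{ij}=(u_i-u_j)\cdot(\nabla\nabla W_{ij})(u_i-u_j)+[(Vu)(x_i)-(Vu)(x_j)]\cdot\nabla W_{ij}.
\]
The Lipschitz constants of $u$ and $Vu$ are $O(R^{-1})$ and $O(R^{-2})$. Hence $|D^2W_{ij}|\le CR^{-2}[w(x_i)+w(x_j)]\widetilde W_{ij}$.

{\it Magnetic energy.} Since $V$ is antisymmetric, $D\frac12(B,B)=(B,K_0B)$ with $K_0=\frac12P(J+J^*)P\in\K_1$. Differentiating again,
\begin{equation}\label{mag}
D(B,K_0B)=2(B,K_0PJPB)-(B,[K_0,PVP]B).
\end{equation}
Both operators on the right are in $\K_2$, so (\ref{e1}) applies.

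{\it Electric energy.} Here $D\frac12(E,E)=(E,K_0E)+(PE,Q)$. The derivative of the first term is (\ref{mag}) with $E$ in place of $B$, plus $2(E,K_0PQ)$. By (\ref{mat}), the derivative of the second is
\[
(VPE,SQ)+(K_1'E,Q)+(P^2Q,Q)+(PE,\D Q).
\]
Both $SQ$ and $\D Q$ lie in $\K_2\varrho$, and $Q$ lies in $\K_1\varrho$. So every term is of a type bounded in (\ref{e1}).

{\it Applied field and uniform mode.} By (A3) and two applications of (c),
\[
|D^2(h,B)|=|((PM^*P)^2h,B)|\le CR^{-2}\int w|B| .
\]
Next, $D\bar A=\Lambda^{-3}\int u\times PB$, and (c) gives $|D^2\bar A|\le C\Lambda^{-3}R^{-1}\int w|B|$. Because $R\le\Lambda$,
\[
|D^2(\Lambda\bar A^2)|\le CR^{-2}\int w(B^2+\Lambda^{-2}\bar A^2).
\]

Adding all contributions and comparing with (\ref{eps}), we arrive at
\begin{equation}\label{cost}
\av{D^2H}\le CR\,\varepsilon .
\end{equation}

\head{Electrons in an Arbitrary Magnetic Field}

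The rotation does not move the electrons on which $O$ acts, but it changes their phases. Put $v=\kappa(u\times PB)$ and write $v=v_\perp+\nabla\varphi$. The longitudinal part of $E$ contributes $\sum_jq_j\varphi(x_j)$ to $G$, and this is the only way $G$ acts on a particle outside the support of $u$. By (\ref{D1}),
\[
D\lambda(z)=-\int(v-\nabla\varphi)\cdot e_z=-\int v\cdot e_z-\varphi(z)+\int\varphi\,d\nu .
\]
Therefore, for the orbitals in (\ref{O}),
\begin{equation}\label{chi}
Dc^\dagger(f)=c^\dagger(iq\chi f),\qquad \chi=\varphi+D\lambda,\qquad
\chi(x')-\chi(y')=\int B\cdot P(u\times\kappa e_{x'y'}).
\end{equation}
At finite $t$ the orbital acquires the phase obtained by integrating $q\chi$ along the flow of $A$. Since $\chi$ is linear in $A$, dominated convergence gives the differentiability needed in (\ref{bog}).

Let $e^0=z/4\pi|z|^3$. On the support of $u$,
\[
\kappa e_{x'y'}=e^0+O(\ell R^{-3}+L^{-2}).
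\]
This follows from (A2), because there $|z-x'|\ge R/4$, the Coulomb field has gradient $O(R^{-3})$, and the kernel of $\kappa$ has integral one and decays rapidly. For the same reason $P(u\times e^0)=u\times e^0+O(R^{-3}w)$. From (\ref{u}) we compute
\begin{equation}\label{id}
u\times e^0=\nabla\big[R^{-2}\zeta(\tau)\,a\cdot z\big]+R\,\omega_R\,a,\qquad
\omega_R(z)=-R^{-3}\frac d{d\tau}\big[\tau\zeta(\tau)\big].
\end{equation}
The weight $\omega_R$ is smooth, radial and supported in $|z|\le R$. It changes sign, and $\int\omega_R=2\int\zeta(|z|)\,d^3z=1$. We define the averaged induction by
\[
B_R=\int\omega_R(z)B(z)\,dz .
\]

The gradient in (\ref{id}) drops out of (\ref{chi}) because $\nabla\cdot B=0$. Thus, for all $x'$ and $y'$,
\[
|\chi(x')-\chi(y')-R\,a\cdot B_R|\le\Xi,\qquad \Xi=C(\ell R^{-3}+L^{-2})\int w|B| .
\]
It follows that $|\chi(y')-\chi(y)|\le2\Xi$. Subtracting the constant $\chi(y)$ from $\chi$ does not change $DO$. So at each value of $A$, in the operator norm on the particle space,
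\begin{equation}\label{DO}
\|DO-2iqR\,(a\cdot B_R)\,O\|\le6|q|\,\Xi .
\end{equation}
By rule (c) and the Schwarz inequality,
\begin{equation}\label{DBR}
|DB_R|\le CR^{-4}\int w|B|,\qquad \Big\langle\int w|B|\Big\rangle\le CR^3\sqrt\varepsilon .
\end{equation}

Fix a smooth function $\theta$ with $0\le\theta\le1$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. The map $g(Y)=\theta(|Y|)\,Y/|Y|^2$ on ${\mathbb R}^3$ is bounded and has bounded derivatives. For $b>0$ we apply (\ref{bog}) to $O'=[a\cdot g(B_R/b)]\,O$. We let $a$ run over the three coordinate directions and add the results. The leading terms from (\ref{DO}) sum to $2iqRb\,\theta(|B_R|/b)\,O$. Using (\ref{cost}) and (\ref{DBR}), we get
\[
Rb\,|\av{\theta(|B_R|/b)\,O}|\le C\sqrt\varepsilon\,\Big(\sqrt{\beta R}+\ell+\frac{R^3}{L^2}+\frac1{Rb}\Big).
\]
If $Rb\ge1$, the last term is at most $\ell$. If $Rb<1$, the inequality below is trivial, provided $C\ge1$. We have therefore proved that, under (A1)--(A3) and for every $b>0$,
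\begin{equation}\label{main}
|\av{\theta(|B_R|/b)\,O}|\le\frac\eta b,\qquad
\eta=C\sqrt\varepsilon\,\Big(\sqrt{\frac\beta R}+\frac\ell R+\frac{R^2}{L^2}\Big).
\end{equation}
Since $O$ commutes with $A$ and $\|O\|\le1$, this implies
\begin{equation}\label{prob}
|\av O|\le{\rm Prob}\,(|B_R|<b)+\frac\eta b .
\end{equation}
For bounded $\varepsilon$, $\beta$, $\ell$ and for $R\le L^{4/5}$ we have $\eta=O(R^{-1/2})$. This is the inequality of statement 1.

Suppose now that there is ODLRO, so that $|\av O|\ge\delta>0$. Taking $b=2\eta/\delta$ shows that $|B_R|<2\eta/\delta$ with probability at least $\delta/2$. With $\sigma^2=\av{|B_R-\av{B_R}|^2}$, Chebyshev's inequality gives
\begin{equation}\label{mean}
|\av{B_R}|\le\frac{2\eta}\delta+\sigma\sqrt{\frac2\delta}\,.
\end{equation}
By a pure phase we mean one in which $\sigma\to0$ as $R$ and $L$ grow. Some such condition is needed for a statement about $\av{B_R}$, since at a first-order transition the Gibbs state can be a mixture of superconducting and normal phases. If $\sigma=O(R^{-1/2})$, which is much weaker than the usual $O(R^{-3/2})$, then $\av{B_R}=O(R^{-1/2})$.

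Let these conditions hold uniformly for $x$ in a region $L\Omega_0$, with $R=L^{4/5}$. Let $X\in C_c^\infty(\Omega_0)$ be a vector field and put $X_L(z)=X(z/L)$. Then $X_L-\omega_R*X_L=O(R/L)$, and the mean of $\av{B^2}$ over its support is bounded. Hence
\begin{equation}\label{macro}
\frac1{L^3}\int X_L\cdot\av B=\frac1{L^3}\int X_L(x)\cdot\av{B_R(x)}\,dx+O(R/L)\longrightarrow0 .
\end{equation}
Every macroscopic average of the induction vanishes in the region. This is the Meissner effect for a field of arbitrary shape.

Conversely, if $|\av{B_R}|=B_0>0$, then (\ref{prob}) with $b=B_0/2$ gives
\[
|\av O|\le\frac{4\sigma^2}{B_0^2}+\frac{2\eta}{B_0}.
\]
So a pure phase with nonzero mean induction has no ODLRO, whether its vortices form a lattice, a glass or a liquid. For a lattice this is the three-dimensional case of Moore's prediction.

We next replace purity by the factorized form of ODLRO used in \cite{NSZ,AZ}. Let $p_z=c(f'_z)c(f_z)$, where $f_z,f'_z$ are the translates by $z$ of two fixed normalized orbitals of compact support. Assume that, uniformly for $z,z'$ near $x$ or $y$,
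\begin{equation}\label{fact}
\av{p_z^\dagger p_{z'}}-\Phi^*(z)\Phi(z')\longrightarrow0\qquad\hbox{as } L,\ |z-z'|\to\infty .
\end{equation}
Here $\Phi$ is bounded, and the averages of $|\Phi|$ over large balls about $x$ and $y$ are bounded below. Let $\Psi_x$ be the average of $e^{-i\arg\Phi(z)}p_z$ over $|z-x|\le s$, and define $\Psi_y$ likewise. In the Hilbert--Schmidt scalar product, set
\[
N_x^2=\av{\Psi_x^\dagger\Psi_x},\qquad \xi_x=\Psi_x\rho^{1/2}/N_x,\qquad
(\xi_x,\xi_y)=\gamma e^{i\vartheta},\quad\gamma\ge0 ,
\]
with $N_y$ and $\xi_y$ defined in the same way. Then $\|\xi_y-e^{i\vartheta}\xi_x\|^2=2-2\gamma$.

Pairs $z,z'$ at bounded distance form a fraction $O(s^{-3})$ of each average. So by (\ref{fact}) the Gram matrix of $\Psi_x\rho^{1/2}$ and $\Psi_y\rho^{1/2}$ has rank one in the limit $L\to\infty$ followed by $s\to\infty$. In this limit $N_x$ and $N_y$ are bounded below and $\gamma\to1$.

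The unit vector $\xi_x$ defines a probability law ${\rm Prob}_c$ for the field, namely the Gibbs law weighted by the condensate density $\Psi_x^\dagger\Psi_x$. By linearity, (\ref{main}) holds for $\Psi_x^\dagger\Psi_y$ with $\ell=s+{\rm const}$. Writing $\theta$ for $\theta(|B_R|/b)$, we obtain
\begin{equation}\label{cond}
{\rm Prob}_c(|B_R|\ge b)\le(\xi_x,\theta\xi_x)\le|(\xi_x,\theta\xi_y)|+\sqrt{2-2\gamma}
\le\frac\eta{bN_xN_y}+\sqrt{2-2\gamma}\,.
\end{equation}
For $R\le L^{4/5}$, the right side tends to zero whenever $b\sqrt R\to\infty$. Thus the condensate expels the field with probability tending to one, even if other phases are present in the Gibbs state.

\head{System with a Tunnel}

The quantization of flux needs only an elementary addition, which is an operator version of the fluxoid argument \cite{Lo}. Let the sample be a ring, with $x$ and $y$ on opposite sides. Choose the gauge so that $e_{x'y'}$ runs through one arm. Define a second gauge by keeping $e_z$ near $x$ and replacing it by $e_z+I$ near $y$. Here $I$ is a divergence-free unit current around the tunnel, chosen so that the new field $e_{x'y'}-I$ runs through the other arm. Regard $I$ as an average of closed loops. Then
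\[
\phi=\int\kappa A\cdot I
\]
is the flux through the tunnel, averaged over these loops.

In the second gauge $\xi_x$ is unchanged and $\xi_y$ becomes $\xi_y'=e^{2iq\phi}\xi_y$. Write $(\xi_x,\xi'_y)=\gamma'e^{i\vartheta'}$. Then
\[
(e^{2iq\phi}e^{i\vartheta}-e^{i\vartheta'})\xi_x=e^{2iq\phi}(e^{i\vartheta}\xi_x-\xi_y)+(\xi_y'-e^{i\vartheta'}\xi_x),
\]
and the triangle inequality gives
\begin{equation}\label{flux}
\big\|(e^{2iq\phi}-e^{i(\vartheta'-\vartheta)})\xi_x\big\|\le\sqrt{2-2\gamma}+\sqrt{2-2\gamma'}\,.
\end{equation}

Suppose that $\rho_2$ factorizes as in (\ref{fact}) in both gauges, that is, there is ODLRO along each arm. The rank-one argument above then gives $\gamma\to1$ and $\gamma'\to1$. Under ${\rm Prob}_c$, the flux therefore concentrates on the values
\begin{equation}\label{quant}
\phi=\Big(m+\frac{\vartheta-\vartheta'}{2\pi}\Big)\frac{hc}{2e},\qquad m\in{\mathbb Z},
\end{equation}
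where $hc/2e=\pi/e$ in our units. The offset is the difference between the phases of $\rho_2$ along the two arms. It vanishes when the same $\Phi$ serves for both, which gives the rule of \cite{NSZ,AZ}.

To sum up, when the electromagnetic field is dynamical, ODLRO in $\rho_2$ excludes a macroscopic induction of any shape, with the quantitative bounds (\ref{prob}), (\ref{mean}) and (\ref{cond}). We have assumed, and not derived, both ODLRO and the boundedness of the local densities (\ref{eps}). The proof needs a positive temperature and a medium that can be deformed near $x$, so it does not cover a prescribed field or a rigid periodic potential. The bounds concern averages over large regions in the bulk. They leave room for the penetration layer, for isolated vortices and for thermal noise, and we do not claim that the exponent $1/2$ is optimal.

\end{document}
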